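\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{mathtools,amsfonts,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\usepackage[algo2e,ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Binomial}{\mathsf{Binomial}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Optimal $k$-Secretary with Constant Memory: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much memory an optimal $k$-secretary algorithm needs. Qiao and Zhang (ICALP 2026) proved that $O(\log k)$ words suffice for the optimal competitive ratio $1-O(1/\sqrt{k})$. We give a short, self-contained proof of a stronger statement: a deterministic, comparison-based algorithm attains this ratio with $O(1)$ words. The algorithm keeps one threshold. It repeatedly estimates the error of this threshold by counting, and corrects it by jumping to the nearest element of a fresh batch whose size is inversely proportional to the estimate. Each jump shrinks the expected error by a constant factor, up to the counting noise, and the analysis needs only first and second moments. The same algorithm finds the $k$-th largest element of a random-order stream up to an expected rank error of $O(\sqrt{k})$.
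\end{abstract}

\section{Introduction}
In the $k$-secretary problem, a player sees $n$ numbers in random order and may keep $k$ of them. Each number must be kept or discarded on arrival, and the player wants a large total. Kleinberg~\cite{Kle05} showed that the best possible guarantee is a $1-\Theta(1/\sqrt{k})$ fraction of the sum of the $k$ largest numbers. His algorithm uses exact order statistics of prefixes of the stream as thresholds, and the obvious way to compute these stores $\Omega(k)$ numbers.

Qiao and Zhang~\cite{QZ26} obtained the same ratio with $O(\log k)$ words of memory. Their proof has two parts. The first is a recursive algorithm for \emph{quantile estimation}, which finds an element of rank $k\pm O(\sqrt{k})$. Its analysis handles several ways in which the recursion can fail, and keeps track of how conditioning on one level biases the next. The second part shows that Kleinberg's recursion tolerates approximate quantiles, and rearranges it so that the calls to the estimator can share their memory.

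This leads to the following questions:
\begin{quote}
\emph{Is there a direct argument that little memory suffices for the optimal competitive ratio? Does the memory have to grow with $k$ at all?}
\end{quote}

\subsection{Problem Setup}
We use the model of~\cite{QZ26}. The algorithm is given integers $n\ge k\ge 1$. It makes one pass over $s=(s_1,\ldots,s_n)$, a uniformly random ordering of unknown numbers $x_1>x_2>\cdots>x_n$.

\begin{problem}[$k$-Secretary]
The numbers are non-negative. The algorithm must accept or reject each $s_t$ before it sees $s_{t+1}$, and can accept at most $k$ times. It is \emph{$\alpha$-competitive} if, on every instance, the accepted numbers have expected sum at least $\alpha\cdot(x_1+\cdots+x_k)$.
\end{problem}

\begin{problem}[Quantile estimation]
After the pass, the algorithm outputs an element $x_r$ of the stream. Its \emph{error} is $|r-k|$.
\end{problem}

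\paragraph{Memory model.} A word holds one stream element or one integer of magnitude $\mathrm{poly}(n)$. An algorithm is \emph{comparison-based} if it learns about the elements only by comparing them.

\subsection{Our Results}
We prove the main theorem of~\cite{QZ26} with $O(1)$ words in place of $O(\log k)$.

\begin{restatable}{theorem}{secretary}\label{thm:secretary}
For all $n\ge k\ge 1$, a deterministic comparison-based algorithm with $O(1)$ words of memory is $(1-700/\sqrt{k})$-competitive for the $k$-secretary problem.
\end{restatable}

\paragraph{Quantile estimation.} The logarithmic factor also disappears from their quantile estimator~\cite[Theorem~2]{QZ26}. This is a by-product, and is not used in the proof of Theorem~\ref{thm:secretary}.

\begin{restatable}{theorem}{quantile}\label{thm:quantile}
For all $n\ge k\ge 1$, a deterministic comparison-based algorithm with $O(1)$ words of memory solves quantile estimation with expected error at most $700\sqrt{k}$.
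\end{restatable}

The algorithm is a single loop. Its analysis has no tail bounds and no failure events, and relies on no result from the papers cited here. We have not tried to optimize the constants.

\subsection{Related Work}
\paragraph{The secretary problem.} The closest work is~\cite{QZ26}, and we know of no other proof of its main theorem. Accepting against a threshold that is refreshed at geometrically spaced times is the idea of Kleinberg~\cite{Kle05}. Our last step passes from the number of top-$k$ elements accepted to their value by Chebyshev's sum inequality, as~\cite{QZ26} do for the first half of the stream. A related reduction of ordinal algorithms to $0$--$1$ values appears in~\cite{HK17}. Generating a random order from independent uniform variables is a standard device.

\paragraph{Quantile estimation.} Munro and Paterson~\cite{MP80} studied exact selection with limited storage, including in random order. With $O(1)$ words, Guha and McGregor~\cite{GM09} achieve error $O(\sqrt{k}\log^2 n\log(1/\delta))$ with probability $1-\delta$, and McGregor and Valiant~\cite{MV12} achieve error $n^{1/3+o(1)}$ for the median. The latter bound is better than Theorem~\ref{thm:quantile} when $k=n/2$, but the secretary problem calls for a bound that depends on $k$ alone. As in~\cite{GM09}, we estimate the rank of a stored element by counting in a fresh part of the stream. The fact that the size of a subsample controls the gaps between its elements is also used in~\cite{QZ26}, where $O(\log k)$ elements are stored so that a close one is available with high probability.

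\paragraph{Stochastic approximation.} Correcting a quantile estimate in proportion to its observed error goes back to Robbins and Monro~\cite{RM51}; see~\cite{MMS14} for a related streaming algorithm. These methods add a number to the current estimate, so their progress in rank depends on how the values are spaced. Our algorithm carries out such a correction using comparisons only.

\section{Proof Overview}
This section is informal. The proofs are in Sections~\ref{sec:quantile} and~\ref{sec:secretary}.

\paragraph{Independent labels.} A comparison-based algorithm cannot tell a random ordering from a sequence of independent uniform points of $[0,1]$. We analyze it on such points, called \emph{labels}, with small labels standing for large elements. The future is then independent of the past, and the ideal threshold is the fixed point $p=k/n$.

\paragraph{Taking a step by comparisons.} Suppose that the current threshold has label $\theta$. Counting how many of the next $b$ elements beat it reveals $p-\theta$ up to noise of order $\sqrt{\theta/b}$. Say the count asks us to move by a distance $a$. The algorithm cannot add $a$ to a label, since it never sees one. It can, however, read $L$ more elements and keep the nearest one on the required side. This moves the label by a random distance whose mean and standard deviation are both about $1/L$. For $L\approx 2/a$, the distance left to cover has mean square about $(a/2)^2+(a/2)^2=a^2/2$.

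Thus the error contracts in expectation. A bad step needs no special treatment, because the next count measures whatever error it leaves. If $b$ grows geometrically, and slowly enough for the contraction to keep up, the error after $t$ elements stays at the noise level $O(\sqrt{p/t})$.

\paragraph{From the threshold to the secretary problem.} We accept the elements that beat the current threshold until $k$ have been accepted. At time $t$, our threshold and the ideal one disagree about the arriving element with probability $O(\sqrt{p/t})$. These probabilities sum to $O(\sqrt{k})$, so we miss only $O(\sqrt{k})$ of the top $k$ elements in expectation. An exchange argument shows that larger elements are no more likely to be missed than smaller ones, which gives the competitive ratio.

\section{Quantile Estimation in Constant Memory}\label{sec:quantile}
In this section we maintain a threshold that is accurate at every position of the stream. Throughout, $p\coloneqq k/n$.

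\subsection{The Algorithm}
Algorithm~\ref{alg:track} runs in \emph{stages}. A stage with parameter $b$ reads $3b$ elements, and the threshold $\tau$ changes only at its end. The algorithm halts when the stream runs out, possibly in the middle of a stage. We use the conventions $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$.

\begin{algorithm2e}[ht]
\caption{$\textsf{Count-and-Jump}(n,k)$}\label{alg:track}
$\tau\gets+\infty$; \ $b\gets\lceil 400n/k\rceil$\;
\While{the stream has not ended}{
    Read $b$ elements, and let $N$ be the number of them that exceed $\tau$\;\label{line:count}
    $d\gets\lfloor bk/n\rfloor-N$\;
    Read $2b$ more elements; if $d\ne0$, let $W$ denote the first $L\coloneqq\lfloor 2b/|d|\rfloor$ of them\;
    \lIf{$d>0$}{$\tau\gets\max\{w\in W: w<\tau\}$}
    \lIf{$d<0$}{$\tau\gets\min\{w\in W: w>\tau\}$}
    $b\gets\lfloor 3b/2\rfloor$\;
}
\end{algorithm2e}

\paragraph{Memory usage.} The set $W$ is never stored. Since $d$ is known before $W$ arrives, the next threshold is a running maximum or minimum. Besides the element being read, the algorithm holds two elements and a constant number of integers of magnitude $O(n^2)$. This is $O(1)$ words.

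\subsection{The Analysis}
We generate the random order as follows. Draw independent uniform \emph{labels} $U_1,\ldots,U_n\in(0,1)$, and set $s_t=x_i$ if $U_t$ is the $i$-th smallest label. Ties have probability zero and are ignored. Then $s$ is a uniformly random ordering, and $s_t>s_{t'}$ if and only if $U_t<U_{t'}$. We give $+\infty$ the label $0$ and $-\infty$ the label $1$.

Let $\tau_t$ be the threshold in force when $s_t$ arrives, and let $\theta_t$ be its label. Since the algorithm only makes comparisons, $\theta_t$ is a function of $U_1,\ldots,U_{t-1}$. The stage boundaries depend only on $n$ and $k$.

The key lemma says that one stage contracts the error, up to the counting noise.

\begin{lemma}\label{lem:stage}
Consider a complete stage with parameter $b$, and condition on the labels of all earlier elements. If $\theta$ and $\theta'$ are the labels of the threshold before and after the stage, then
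\[
    \E|\theta'-p|\le\frac34\,|\theta-p|+2\left(\sqrt{\frac{\theta}{b}}+\frac1b\right).
\]
\end{lemma}

\begin{proof}
Let $a\coloneqq|d|/b\in[0,1]$, and let $\xi\coloneqq\theta+d/b-p$ be the error that would remain after a step of exactly $d/b$. Then $a\le|\theta-p|+|\xi|$. Also $|\xi|\le|\theta-N/b|+1/b$, and $N\sim\Binomial(b,\theta)$ has variance at most $b\theta$, so
\begin{equation}\label{eq:noise}
    \E|\xi|\le\sqrt{\theta/b}+1/b.
\end{equation}

Now condition on $N$ as well, and suppose first that $d>0$. Let $D$ be the minimum of $(U-\theta)\bmod 1$ over the $L$ labels $U$ of elements of $W$. The new label $\theta'$ is the smallest of these labels that exceeds $\theta$, or $1$ if there is none. In both cases $\theta'=\min\{\theta+D,1\}$. As $p\le1$,
\begin{equation}\label{eq:step}
    |\theta'-p|\le|\theta+D-p|\le|\xi|+|D-a|.
\end{equation}
If $d<0$, let $D$ be the minimum of $(\theta-U)\bmod 1$ instead. Then $\theta'=\max\{\theta-D,0\}$, and~\eqref{eq:step} holds with $\theta-D$ in place of $\theta+D$.

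For either sign, $D$ is the minimum of $L$ independent uniform variables on $[0,1)$, so $\Pr[D>z]=(1-z)^L$ for $z\in[0,1]$. Hence $D$ has mean $\mu\coloneqq\frac{1}{L+1}$ and second moment $\frac{2}{(L+1)(L+2)}\le2\mu^2$. Since $L=\lfloor2/a\rfloor$ and $a\le1$, we have $2/a\le L+1\le3/a$, that is, $a/3\le\mu\le a/2$. Therefore
\[
    \E\left[(D-a)^2\mid N\right]\le a^2-2\mu(a-\mu)\le\frac59a^2\le\left(\frac34a\right)^2.
\]
By~\eqref{eq:step} and Jensen's inequality,
\[
    \E\bigl[|\theta'-p|\bigm| N\bigr]\le|\xi|+\frac34a\le\frac34|\theta-p|+2|\xi|.
\]
This also holds when $d=0$, since then $\theta'-p=\xi$. Averaging over $N$ and applying~\eqref{eq:noise} proves the lemma.
\end{proof}

Iterating the lemma bounds the error at all times.

\begin{lemma}\label{lem:track}
For every $t\in\{1,\ldots,n\}$, we have $\E|\theta_t-p|\le347\sqrt{p/t}$.
\end{lemma}

\begin{proof}
Number the stages from $0$. Let $b_j$ be the parameter of stage $j$, let $\sigma_j\coloneqq\sqrt{p/b_j}$, and let $e_j$ be the common value of $\E|\theta_t-p|$ at the positions $t$ of that stage. We have $\frac43b_j\le b_{j+1}\le\frac32b_j$. We also have $pb_j\ge400$, which means that $1/b_j\le\sigma_j/20$.

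We show by induction that $e_j\le100\sigma_j$. The first threshold has label $0$, so $e_0=p=\sqrt{pb_0}\cdot\sigma_0\le\sqrt{401}\,\sigma_0$. Suppose that the bound holds for stage $j$ and that another stage follows. The threshold of stage $j$ has expected label at most $p+e_j$, and $(p+e_j)/b_j\le\sigma_j^2+5\sigma_j^2$. Lemma~\ref{lem:stage} and Jensen's inequality give
\[
    e_{j+1}
    \le\frac34e_j+2\left(\sqrt{\frac{p+e_j}{b_j}}+\frac1{b_j}\right)
    \le\left(75+2\sqrt6+\frac1{10}\right)\sigma_j
    \le80\sigma_j
    \le100\sigma_{j+1},
\]
where the last step uses $\sigma_{j+1}/\sigma_j\ge\sqrt{2/3}>4/5$.

Finally, if position $t$ lies in stage $j$, then $t\le3(b_0+\cdots+b_j)\le3b_j\sum_{i\ge0}(3/4)^i=12b_j$. Thus $e_j\le100\sqrt{12p/t}\le347\sqrt{p/t}$.
\end{proof}

The case $t=n$ yields the quantile estimator.

\quantile*

\begin{proof}
Write $x_0\coloneqq+\infty$ and $x_{n+1}\coloneqq-\infty$, and define $R$ by $\tau_n=x_R$. We output $\tau_n$, except that we replace $+\infty$ by the maximum of the stream and $-\infty$ by its minimum. This takes two more words, and the error is at most $|R-k|$.

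The index $R$ is a function of the ordering $s$, which is independent of the sorted list of labels. The label of $x_i$ has mean $i/(n+1)$ for $0\le i\le n+1$. Hence $\E[\theta_n\mid R]=R/(n+1)$. Since $(n+1)p=k+p$, Jensen's inequality and Lemma~\ref{lem:track} give
\[
    \E|R-k|\le(n+1)\,\E|\theta_n-p|+p\le694\sqrt{k}+1\le700\sqrt{k}.\qedhere
\]
\end{proof}

\section{From Quantile Tracking to $k$-Secretary}\label{sec:secretary}
The $k$-secretary algorithm adds one counter to Algorithm~\ref{alg:track}:
\begin{quote}
\emph{Run Algorithm~\ref{alg:track} on the whole stream. Accept $s_t$ if $s_t>\tau_t$ and fewer than $k$ elements have been accepted so far.}
\end{quote}
The rule applies to every element, whatever its role in the current stage, and it has no effect on the thresholds. Let $q_i$ be the probability that $x_i$ is accepted. We first show that few of the top $k$ elements are missed.

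\begin{lemma}\label{lem:count}
We have $q_1+\cdots+q_k\ge k-700\sqrt{k}$.
\end{lemma}

\begin{proof}
Consider three sets of positions:
\[
    A\coloneqq\{t:U_t<\theta_t\},\qquad
    G\coloneqq\{t:U_t<p\},\qquad
    T\coloneqq\{t:s_t\ge x_k\}.
\]
The algorithm accepts every position of $A$ except the last $\max\{|A|-k,0\}$. This number is at most $|A\setminus T|$, because $|T|=k$. So the number of positions of $T$ that are not accepted is at most
\[
    |T\setminus A|+|A\setminus T|=|A\sd T|\le|A\sd G|+|G\sd T|,
\]
where $\sd$ denotes symmetric difference.

A position $t$ lies in $A\sd G$ when $U_t$ falls between $\theta_t$ and $p$. As $U_t$ is uniform and independent of $\theta_t$, Lemma~\ref{lem:track} gives
\[
    \E|A\sd G|=\sum_{t=1}^n\E|\theta_t-p|\le347\sqrt{p}\cdot2\sqrt{n}=694\sqrt{k}.
\]
The sets $G$ and $T$ consist of the positions of the $|G|$ smallest and the $k$ smallest labels, so $|G\sd T|=\bigl||G|-k\bigr|$. Since $|G|\sim\Binomial(n,p)$ has mean $k$ and variance at most $k$, we get $\E|G\sd T|\le\sqrt{k}$. Adding the two bounds proves the lemma.
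\end{proof}

Next, we show that the algorithm favors larger elements.

\begin{lemma}\label{lem:monotone}
We have $q_1\ge q_2\ge\cdots\ge q_n$.
\end{lemma}

\begin{proof}
Let $s$ be an ordering in which $x_{i+1}$ is accepted, say at position $t$. Let $s'$ be obtained from $s$ by exchanging $x_i$ and $x_{i+1}$. On the first $t-1$ positions, the exchange either does nothing or replaces $x_i$ by $x_{i+1}$. No element lies between these two, so all comparisons among those positions have the same outcomes in $s$ and $s'$.

Hence the two runs accept the same positions before time $t$, and their thresholds at time $t$ either come from the same position or are the same infinite value. In the run on $s$ this threshold is below $x_{i+1}$, so the exchange does not affect it. The run on $s'$ therefore accepts $s'_t=x_i$. The exchange is a bijection on orderings, so $q_i\ge q_{i+1}$.
\end{proof}

The main theorem follows.

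\secretary*

\begin{proof}
The algorithm above is deterministic and comparison-based, uses $O(1)$ words, and accepts at most $k$ elements. By Lemma~\ref{lem:monotone}, $\sum_{i,j\le k}(q_i-q_j)(x_i-x_j)\ge0$. Expanding this sum gives Chebyshev's sum inequality, which is the second step below. The first step uses $x_i\ge0$, and the third is Lemma~\ref{lem:count}. The expected sum of the accepted elements is
\[
    \sum_{i=1}^nq_ix_i
    \ge\sum_{i=1}^kq_ix_i
    \ge\frac1k\left(\sum_{i=1}^kq_i\right)\left(\sum_{i=1}^kx_i\right)
    \ge\left(1-\frac{700}{\sqrt{k}}\right)\sum_{i=1}^kx_i.\qedhere
\]
\end{proof}

\end{document}
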